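\documentclass[10pt,reqno]{article}
\usepackage[textwidth=140mm,textheight=235mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Kp}{\widehat{K}}
\newcommand{\Fil}{\mathcal{F}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{\textsc{Small Dixmier-Douady Classes in Degree Five}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
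By a theorem of Serre, every torsion class in $H^3$ of a finite complex is the Dixmier-Douady class of a bundle gerbe carried by a fibre bundle with compact fibre. We prove that nearly the opposite holds in degree five. If an integral class of degree five vanishes on the total space of a fibration with finite-dimensional fibre, then its image in the cohomology of the loop space is divisible by every odd prime and is a fourth power modulo~$2$. Over a $2$-connected base, the class itself is divisible by every prime. Nothing is assumed about the structure group. It follows that, for any topological group acting on a finite-dimensional manifold, the elements of prime order in $\pi_3$ have null-homologous orbits. This extends a theorem of Hubbuck-Kane from finite $H$-spaces to arbitrary actions.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

A bundle gerbe over a manifold $X$, in the sense of Murray \cite{Murray}, is carried by a surjective submersion $Y\to X$. A class in $H^3(X,\ZZ)$ is the Dixmier-Douady (DD) class of a gerbe carried by $Y$ exactly when its pullback to $Y$ vanishes. Higher bundle gerbes \cite{CMW} are likewise built on a space $Y$ on which their class vanishes. For fibre integration and index theory one wants $Y\to X$ to be a fibre bundle with finite-dimensional fibre, and the question of which classes admit one goes back to Murray's original paper. Adapting a term of Mathai-Melrose \cite{MM}, we call such classes \emph{small}.

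The same question arises in equivariant geometry. When a group $G$ acts on a manifold $M$, the last obstruction to making a gerbe on $M$ equivariant is a class on $BG$ which dies in $H^*_G(M,\ZZ)$, hence a small class. For compact connected $G$, Sti\'enon \cite{Stienon} identified Meinrenken's equivariant DD class \cite{Meinrenken} with the class of Behrend-Xu \cite{BX}. Both are de~Rham classes. We are concerned here with the torsion, which they do not see, and with groups, such as diffeomorphism groups, for which there is no Cartan model.

In low degrees much is known. Every class of degree two dies on a circle bundle. In degree three, Serre proved that every torsion class on a finite complex dies on a $PU(n)$-bundle \cite[Th\'eor\`eme~1.6]{Grothendieck}. Murray-Stevenson \cite{MS} proved a converse over simply connected bases; see also \cite{Roberts,MM}.

In higher degrees, the closest earlier work is homotopy theoretic. Weingram \cite{Weingram} showed that an essential map $\Omega S^{2n+1}\to K(\ZZ/p^r,2n)$ cannot be deformed into a finite skeleton. Thus a small class of odd degree at least three vanishes on spheres, even modulo $p^r$, a condition which integral torsion classes satisfy automatically. Calder-Williams \cite{CW} gave bounds, for classes of even degree, on the dimension in which such incompressibility first appears. For finite $H$-spaces, Browder \cite{Browder} proved that $\pi_2$ vanishes and Hubbuck-Kane \cite{HK} that $\pi_3$ is torsion free. Those theorems use a multiplication on the finite complex itself, which the fibre of a general bundle does not have.

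We find a $K$-theoretic obstruction which applies to every class of degree five, over every base. The main result, Theorem~\ref{main}, says that a primitive class in $H^4$ of a connected $H$-space which is pulled back from a finite-dimensional complex is divisible by every odd prime and is a fourth power modulo~$2$. It has the following consequences.
\begin{itemize}
\item On a $2$-connected space, a small class in $H^5(X,\ZZ)$ is divisible by every prime. For instance, no nonzero class of degree five on the Moore space $S^4\cup_pe^5$ is small, whereas every class of degree three on $S^2\cup_pe^3$ is.
\item A simply connected finite complex has a principal bundle, with compact Lie structure group, on which every small class of degree five becomes divisible by every prime. Up to such divisible classes, arbitrary fibrations kill no more than this one bundle.
\item For any action of a topological group $G$ on a finite-dimensional manifold, the orbits of the elements of prime order in $\pi_3(G)$ are null-homologous.
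\end{itemize}
The exception at the prime $2$ does occur, and ``divisible'' cannot be replaced by ``zero''.

This falls short of a complete description of small classes. We do not decide which of the divisible classes of degree five are small, and we prove nothing about integral classes of degree four or of degree greater than five.

Here is the plan.

Section~\ref{sec:2.1} defines small classes and passes to the loop space. Section~\ref{sec:2.2} uses Serre's theorem to replace a simply connected base by a $2$-connected one.

Section~\ref{sec:3} compares $BSU$ with its $5$-connected cover in connective $K$-theory modulo $p$. Every homology class of the former lifts to the latter after multiplication by a power of the Bott element. Section~\ref{sec:3.1} shows that, over a finite skeleton of $K(\ZZ,4)$, one power suffices for all classes. Section~\ref{sec:3.2} shows that products of $4$-spheres require unbounded powers.

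The main theorem and its consequences are stated in Section~\ref{sec:4.1} and their sharpness is discussed in Section~\ref{sec:4.2}. The proof is completed in Section~\ref{sec:4.3}.

The idea of testing a class against the multiplication of a loop space is Weingram's. The filtration estimate that we iterate is Atiyah's \cite{Atiyah}. The operation $(\psi^px-x^p)/p$ was used systematically in the $K$-theory of $H$-spaces by Bousfield \cite{Bousfield}.

\paragraph{Preliminaries}

All spaces have the homotopy type of CW complexes. A space is \emph{finite-dimensional} if it has the homotopy type of a finite-dimensional CW complex; the number of cells may be infinite. We write $\Omega X$ for the identity component of the based loop space. For $\alpha\in H^5(X,\ZZ)$, looping $\alpha:X\to K(\ZZ,5)$ gives a class $\Omega\alpha\in H^4(\Omega X,\ZZ)$. A class $y$ on an $H$-space $(G,\mu)$ is \emph{primitive} if $\mu^*y=y\times1+1\times y$. The class $\Omega\alpha$ is primitive.

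Let $p$ be a prime. Let $ku$ and $KU$ be connective and periodic complex $K$-theory, with Bott element $v$ of degree $2$, and set
\[ k=ku/p,\qquad \pi_*k=\FF_p[v]. \]
The $ku$-module $k$ has a unital $ku$-bilinear product \cite[Chapter~V]{EKMM}. We fix one and use it to form cross products; neither associativity nor commutativity is needed. Since $k$ is connective, every class in $k_n(Y)$ comes from a finite subcomplex of the $n$-skeleton $Y^{(n)}$.

Let $\Kp(Y)$ be the $p$-adic $K$-theory of $Y$ in degree zero. There is a natural pairing
\[ \langle\;,\;\rangle:\Kp(Y)\otimes k_n(Y)\to\pi_n(KU/p), \]
which commutes with multiplication by $v$. Suppose that $Y$ is connected, of finite type, and has only even-dimensional cells. Then $\Kp(Y)=\varprojlim K^0(Y^{(n)})\otimes\ZZ_p$ is torsion free and surjects onto each $\Kp(Y^{(n)})$. We set
\[ \Fil^n=\ker\big(\Kp(Y)\to\Kp(Y^{(n-1)})\big),\qquad \delta(x)=\frac{\psi^px-x^p}{p}, \]
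where $\psi^p$ is the Adams operation. One has $\Fil^a\Fil^b\subset\Fil^{a+b}$, and $\delta$ commutes with maps between such spaces.

\section{Small classes}\label{sec:2}

\subsection{Passing to the loop space}\label{sec:2.1}

\begin{defn}
A cohomology class on a connected space $X$ is \textbf{small} if its pullback to the total space of some fibration $Y\to X$ with nonempty finite-dimensional fibre is zero. A cohomology class on a space $G$ is \textbf{compressible} if it is pulled back along a map from $G$ to a finite-dimensional space.
\end{defn}

A class which dies on a bundle of finite-dimensional manifolds, compact or not, is small. Pullbacks, reductions and Bocksteins of small classes are small.

\begin{lem}\label{loop}
If $\alpha\in H^5(X,\ZZ)$ is small, then $\Omega\alpha$ is compressible.
\end{lem}

\begin{proof}
Let $F\to Y\to X$ be a fibration as in the definition. A null-homotopy of $Y\to X\to K(\ZZ,5)$ is a map from this fibration to the path fibration of $K(\ZZ,5)$, covering $\alpha$. On fibres it gives a map $F\to K(\ZZ,4)$. By naturality of the connecting map, the composite $\Omega X\to F\to K(\ZZ,4)$ is $\pm\Omega\alpha$.
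\end{proof}

\subsection{Reduction to a $2$-connected base}\label{sec:2.2}

\begin{prop}\label{reduce}
Every simply connected finite complex $X$ has a principal bundle $X'\to X$ whose structure group is a compact connected Lie group and whose total space is $2$-connected.
\end{prop}

\begin{proof}
Let $b\in H^2(X,\ZZ/n)$, and represent it by a \v Cech cocycle $b_{ijl}$ with values in the group $\mu_n$ of $n$-th roots of unity. The integral Bockstein of $b$ is torsion, so by Serre's theorem it is the DD class of a $PU(r)$-bundle. Equivalently, there is a $b$-twisted hermitian vector bundle $V$ of rank $r$, that is, a family of $U(r)$-valued functions with $g_{ij}g_{jl}=b_{ijl}\,g_{il}$. Replacing $V$ by $V^{\oplus n}$, we may assume that $n$ divides $r$. Then $L=\det V$ is an ordinary line bundle, and the twisted bundle $V\otimes(L^{-1}\oplus\CC^{r-1})$ has trivial determinant. It defines a principal $SU(r^2)/\mu_n$-bundle whose characteristic class in $H^2(X,\ZZ/n)$ is $b$.

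Now write $\pi_2(X)=H_2(X,\ZZ)$ as a direct sum of cyclic groups. The projection onto an infinite summand is the Chern class of a circle bundle. The projection onto a finite summand is realized by the construction above. Let $X'$ be the fibre product of all these bundles and $\Gamma$ its structure group. The connecting map $\pi_2(X)\to\pi_1(\Gamma)$ is an isomorphism and $\pi_2(\Gamma)=0$. Hence $X'$ is $2$-connected.
\end{proof}

\section{The fibration $BU\langle6\rangle\to BSU\to K(\ZZ,4)$}\label{sec:3}

Write $P=BSU$ and $B=K(\ZZ,4)$. Let $\xi$ be the universal reduced $K$-theory class on $P$. Fix a generator $s$ of $\widetilde K^0(S^4)$, and let $\iota:P\to B$ be the generator $\pm c_2$ of $H^4(P,\ZZ)$ whose value on $s$ is the orientation class of $S^4$. The homotopy fibre of $\iota$ is the $5$-connected cover $Z=BU\langle6\rangle$. We denote the map $Z\to P$ by $i$.

We use three classical results.
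\begin{itemize}
\item[(F1)] The integral homology of $Z$ is torsion free, of finite type, and concentrated in even degrees \cite{Stong,Singer,AHS}. Hence $Z$, like $P$, has a CW model of finite type with only even-dimensional cells.
\item[(F2)] The reduced $KU/p$-homology of $K(\ZZ,3)$ is zero \cite{AH}.
\item[(F3)] Let $Y$ be a finite complex with only even-dimensional cells, and let $x\in K^0(Y)$ have skeletal filtration at least $2q$. Then $\psi^px=\sum_{l=0}^qp^{q-l}x_l$ for some $x_l$ of filtration at least $2q+2l(p-1)$ \cite[Proposition~5.6]{Atiyah}.
\end{itemize}
The homotopy fibre of $i$ is $K(\ZZ,3)$. By (F2), $i$ is therefore a $KU/p$-homology equivalence. In particular
\begin{equation}\label{iso}
i^*:\Kp(P)\xrightarrow{\;\cong\;}\Kp(Z)
\end{equation}
is an isomorphism of rings, which commutes with $\delta$. Its inverse does not preserve the skeletal filtration, and this is the source of our obstruction.

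\subsection{A uniform lifting property}\label{sec:3.1}

\begin{prop}\label{lift}
For every $D\ge0$ there is an integer $N\ge0$ with the following property. If $\sigma:W\to P$ is a map such that $\iota\circ\sigma$ factors up to homotopy through a CW complex of dimension at most $D$, then
\[ v^N\sigma_*\big(k_*(W)\big)\subset i_*\big(k_*(Z)\big). \]
\end{prop}

\begin{proof}
The sequence $Z\to P\to B$ is a fibre sequence of infinite loop spaces. We may thus model it by a principal bundle with topological structure group $Z$, over a CW complex $B$ of finite type. Let $P_D\subset P$ be the preimage of the finite complex $B^{(D)}$. By cellular approximation and homotopy lifting, $\sigma$ deforms into $P_D$. So it suffices to treat the inclusion $P_D\to P$.

Consider the associative $ku$-algebra $R=ku\wedge\Sigma^\infty_+Z$. The $R$-module $ku\wedge\Sigma^\infty_+P_D$ has one free cell for each cell of $B^{(D)}$. Hence its reduction
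\[ M=k\wedge\Sigma^\infty_+P_D \]
is a finite $R$-module, and so a compact object of the homotopy category of $R$-modules.

Let $C$ be the cofibre of the map of $R$-modules $k\wedge\Sigma^\infty_+Z\to k\wedge\Sigma^\infty_+P$. Multiplication by $v$ is $R$-linear. The homotopy colimit of
\[ C\xrightarrow{v}\Sigma^{-2}C\xrightarrow{v}\Sigma^{-4}C\xrightarrow{v}\cdots \]
is zero, because $i$ is a $KU/p$-homology equivalence. By compactness, the composite
\[ M\to k\wedge\Sigma^\infty_+P\to C\xrightarrow{v^N}\Sigma^{-2N}C \]
is null for some $N$. The long exact sequence of homotopy groups now gives the claim.
\end{proof}

\subsection{Products of $4$-spheres}\label{sec:3.2}

Let $T_m=(S^4)^m$, and let $s_1,\dots,s_m$ be the pullbacks of $s$ under the projections. Then
\[ \Kp(T_m)=\ZZ_p[s_1,\dots,s_m]/(s_1^2,\dots,s_m^2),\qquad \psi^ps_l=p^2s_l. \]
Let $I$ be the ideal $(s_1,\dots,s_m)$ and $e_n$ the $n$-th elementary symmetric function of the $s_l$. Note that $e_1^n=n!\,e_n$. Let
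\[ \sigma_m:T_m\to P \]
classify $s_1+\dots+s_m$. The class $\iota\circ\sigma_m$ is the sum of the orientation classes of the $m$ factors, as one sees by restricting to each factor.

Let $[S^4]\in\widetilde k_4(S^4)$ be the fundamental class and $[T_m]\in k_{4m}(T_m)$ its $m$-th cross power. For $x\in\Kp(T_m)$ we have
\begin{equation}\label{top}
\langle x,[T_m]\rangle=\pm\,(\text{coefficient of }s_1\cdots s_m\text{ in }x)\;v^{2m}\in\pi_{4m}(KU/p).
\end{equation}

\begin{lem}\label{zeta}
There are classes $\zeta_j\in\Kp(Z)$ and reduced classes $b_j\in\Kp(Z)$, for $j\ge0$, such that
\[ \zeta_0=i^*\xi,\qquad \zeta_{j+1}=\delta(\zeta_j)-p\,b_j,\qquad \zeta_j\in\Fil^{4p^j+2}. \]
\end{lem}

\begin{proof}
Since $Z$ is $5$-connected, $\zeta_0\in\Fil^6$. Suppose that $\zeta_j\in\Fil^{2q}$, where $q=2p^j+1$. Let $Y$ be the skeleton of $Z$ of dimension $2p(q-1)=4p^{j+1}$.

Apply (F3) to a class $x\in K^0(Y)$ of filtration at least $2q$. The terms $x_{q-1}$ and $x_q$ have filtration at least
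\[ 2q+2(q-1)(p-1)=2p(q-1)+2, \]
so they vanish. Hence $\psi^px$ is divisible by $p^2$. By $\ZZ_p$-linearity, the same holds for $x=\zeta_j|_Y$. Moreover $(\zeta_j|_Y)^p=0$, since $2pq>\dim Y$. Therefore $\delta(\zeta_j)|_Y$ is $p$ times a reduced class. By (F1), this class is the restriction of a reduced class $b_j\in\Kp(Z)$. Then $\zeta_{j+1}$ vanishes on $Y$. As $Z$ has no odd-dimensional cells, $\zeta_{j+1}\in\Fil^{4p^{j+1}+2}$.
\end{proof}

Using \eqref{iso}, we define a ring homomorphism
\[ \rho_m=\sigma_m^*\circ(i^*)^{-1}:\Kp(Z)\to\Kp(T_m). \]
It commutes with $\delta$ and sends reduced classes into $I$.

\begin{lem}\label{value}
For every $j\ge0$ there is a unit $u_j\in\ZZ_p$ such that $\rho_m(\zeta_j)\equiv u_j\,e_{p^j}$ modulo $pI$.
\end{lem}

\begin{proof}
Let $a\in I$. Then $\psi^pa\in p^2I$, so that $a^p\in pI$ and
\[ \delta(a)\equiv-a^p/p\pmod{pI}. \]
If $a'\equiv a$ modulo $pI$, the binomial formula gives $a'^p\equiv a^p$ modulo $p^2I$. Hence $\delta(a')\equiv\delta(a)$ modulo $pI$.

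We have $\rho_m(\zeta_0)=e_1$. Assume the claim for $j$. Since $\rho_m(pb_j)\in pI$, we obtain
\[ \rho_m(\zeta_{j+1})\equiv-\frac{u_j^p\,e_{p^j}^p}{p}
=-u_j^p\,\frac{(p^{j+1})!}{p\,\big((p^j)!\big)^p}\;e_{p^{j+1}}\pmod{pI}. \]
The $p$-adic valuation of $(p^j)!$ is $(p^j-1)/(p-1)$, so the last fraction is a unit.
\end{proof}

\begin{prop}\label{nolift}
Let $N\ge0$ and $m=1+p+\dots+p^N$. Then $v^N\sigma_{m*}[T_m]$ does not belong to $i_*\big(k_*(Z)\big)$.
\end{prop}

\begin{proof}
Set $\zeta=\zeta_0\zeta_1\cdots\zeta_N$. By Lemma~\ref{zeta},
\begin{equation}\label{high}
\zeta\in\Fil^{4m+2N+2}.
\end{equation}
By Lemma~\ref{value},
\[ \rho_m(\zeta)\equiv u_0\cdots u_N\,\frac{m!}{1!\,p!\cdots(p^N)!}\;s_1\cdots s_m\pmod p. \]
The multinomial coefficient is prime to $p$, because adding $1,p,\dots,p^N$ in base $p$ involves no carry. Thus $\langle\rho_m(\zeta),[T_m]\rangle\neq0$ by \eqref{top}.

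Suppose that $v^N\sigma_{m*}[T_m]=i_*w$ with $w\in k_{4m+2N}(Z)$. Then
\[ \langle\zeta,w\rangle=\big\langle(i^*)^{-1}\zeta,\;i_*w\big\rangle=v^N\langle\rho_m(\zeta),[T_m]\rangle\ne0. \]
But $w$ comes from the skeleton $Z^{(4m+2N)}$, on which $\zeta$ vanishes by \eqref{high}. This is a contradiction.
\end{proof}

\section{The obstruction in degree five}\label{sec:4}

\subsection{Main theorem}\label{sec:4.1}

\begin{thm}\label{main}
Let $G$ be a connected $H$-space, and let $y\in H^4(G,\ZZ)$ be primitive and compressible. Then $y$ is divisible by every odd prime, and its reduction modulo $2$ equals $a^4$ for some $a\in H^1(G,\FF_2)$.
\end{thm}

We first draw the consequences for small classes.

\begin{cor}\label{small}
Let $X$ be connected, and let $\alpha\in H^5(X,\ZZ)$ be small.
\begin{enumerate}
\item The class $\Omega\alpha$ is divisible by every odd prime and is a fourth power modulo $2$.
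\item If $X$ is $2$-connected, then $\alpha$ is divisible by every prime.
\item If $X$ is a simply connected finite complex and $X'\to X$ is as in Proposition~\ref{reduce}, then the pullback of $\alpha$ to $X'$ is divisible by every prime.
\end{enumerate}
In the situation of \textup{(c)}, suppose that the torsion subgroup of $H^5(X',\ZZ)$ has squarefree exponent. Then a class in $H^5(X,\ZZ)$ is small if and only if it vanishes on $X'$.
\end{cor}

\begin{proof}
(a) Combine Lemma~\ref{loop} with Theorem~\ref{main}.

(b) Here $H^1(\Omega X,\FF_2)=0$, so $\Omega\alpha$ vanishes modulo every prime $p$. The homotopy fibre of the evaluation map $\Sigma\Omega X\to X$ is the join $\Omega X*\Omega X$, which is $4$-connected. Hence $H^5(X,\FF_p)\to H^4(\Omega X,\FF_p)$ is injective, and $\alpha$ vanishes modulo $p$.

(c) The pullback of $\alpha$ is small, so (b) applies.

Finally, $H^5(X',\ZZ)$ is finitely generated. If its torsion subgroup has squarefree exponent, then zero is the only element divisible by every prime. Conversely, a class which vanishes on $X'$ is small by definition.
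\end{proof}

Applying (b) to the Borel fibration $M\to EG\times_GM\to BG$, we get

\begin{cor}
Let a simply connected topological group $G$ act on a nonempty finite-dimensional space $M$. Then every class in the kernel of $H^5(BG,\ZZ)\to H^5_G(M,\ZZ)$ is divisible by every prime.
\end{cor}

Now let a topological monoid $G$ act on a space $M$ with a chosen point. For $\gamma\in\pi_3(G)$, let $h(\gamma)\in H_3(M,\ZZ)$ be the homology class of the orbit of that point under $\gamma$.

\begin{cor}\label{orbit}
Suppose that $M$ is finite-dimensional. If $p^r\gamma=0$ with $r\ge1$, then $p^{r-1}h(\gamma)=0$. In particular, $h$ vanishes on every element of prime order.
\end{cor}

\begin{proof}
Suppose that $h(\gamma)$ has order $p^r$. Extend $\gamma$ to a based map from $A=S^3\cup_{p^r}e^4$ to $G$, and then to a homomorphism from the James construction $JA$ to $G$. Taking the orbit gives a map $f:JA\to M$.

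The map $H_3(A,\ZZ)=\ZZ/p^r\to H_3(M,\ZZ)$ is injective. Therefore
\[ \Ext\big(H_3(M,\ZZ),\ZZ\big)\to\Ext\big(H_3(A,\ZZ),\ZZ\big)=H^4(A,\ZZ) \]
is surjective. So there is a class $z\in H^4(M,\ZZ)$ such that $y=f^*z$ restricts to a generator of $H^4(A,\ZZ)$. In particular, $y$ is compressible and is not divisible by $p$. Since $JA$ is $2$-connected, $y$ is primitive and $H^1(JA,\FF_2)=0$. This contradicts Theorem~\ref{main}.
\end{proof}

\begin{rmk}
Let $M$ be a simply connected finite $H$-space and $G=\Map(M,M)$. Left translation is a homotopy section of the orbit map $G\to M$. Since $M$ is $2$-connected \cite{Browder}, we have $\pi_3(M)=H_3(M,\ZZ)$. Corollary~\ref{orbit} then says that $\pi_3(M)$ is torsion free, which is the theorem of Hubbuck-Kane \cite{HK}.
\end{rmk}

\subsection{Sharpness}\label{sec:4.2}

The fourth power in Theorem~\ref{main} is necessary. For $n\ge5$, the integral Stiefel-Whitney class $W_5\in H^5(BSO(n),\ZZ)$ dies on the universal principal bundle, so it is small. The reduction of $\Omega W_5$ modulo $2$ is $a^4\neq0$, where $a$ generates $H^1(SO(n),\FF_2)$.

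The next result shows that divisibility cannot be improved to vanishing, and that Corollary~\ref{orbit} does not extend to all torsion elements.

\begin{prop}\label{sharp}
Let $p\ge7$, let $F$ be the total space of the principal $SU(2)$-bundle over $S^4$ with $c_2=p$, and let $G$ be the identity component of $\Map(F,F)$.
\begin{enumerate}
\item There is an element $\gamma\in\pi_3(G)$ of order $p^2$ with $h(\gamma)\neq0$.
\item On $X_p=S^4\cup_{p^2}e^5$, the elements of order $p$ in $H^5(X_p,\ZZ)=\ZZ/p^2$ are small, and so is every class in $H^4(X_p,\FF_p)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The manifold $F$ is $2$-connected. Its nonzero reduced homology groups are $H_7=\ZZ$ and $H_3=\ZZ/p$, the latter generated by an orbit of $SU(2)$. By Federer's spectral sequence \cite{Federer}, $\pi_3(G)$ has a finite filtration whose quotients are subquotients of the groups
\[ H^n\big(F,\pi_{n+3}(F)\big),\qquad n=0,3,4,7. \]
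All four are finite. Localize at $p$. Since $p\geq7$, the only nonzero homotopy groups of $S^3$ and $S^4$ in degrees at most $11$ are $\pi_3(S^3)$, $\pi_4(S^4)$ and $\pi_7(S^4)$. Hence
\[ \pi_3(F)=\ZZ/p,\qquad\pi_6(F)=0,\qquad\pi_7(F)=\ZZ_{(p)},\qquad\pi_{10}(F)=0, \]
and the four groups become $\ZZ/p$, $0$, $\ZZ/p$, $0$. So the $p$-primary part of $\pi_3(G)$ has order at most $p^2$. Let $\gamma$ be the $p$-primary component of the class of the action $SU(2)\to G$. Then $h(\gamma)$ generates $H_3(F,\ZZ)$. By Corollary~\ref{orbit}, the order of $\gamma$ is exactly $p^2$.

(b) The element $\gamma\in\pi_4(BG)$ extends over $X_p$. By \cite{Stasheff}, the extension classifies a fibration $F\to Y\to X_p$. Its connecting map $\Omega X_p\to F$ induces a surjection $\ZZ/p^2\to\ZZ/p$ on $H_3$. It is therefore injective on $H^3(F,\FF_p)$ and on $H^4(F,\ZZ)$, both of which are cyclic of order $p$. Since $\Omega X_p\to F\to Y$ is null-homotopic, no nonzero class in these groups extends to $Y$. By Serre's exact sequence, they transgress injectively into $H^4(X_p,\FF_p)=\FF_p$ and $H^5(X_p,\ZZ)$ respectively. The images of the transgression vanish on $Y$.
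\end{proof}

This yields an exact criterion in the lowest dimension. For degree four classes with finite coefficients, compare also \cite{CW}.

\begin{cor}
Let $X$ be a $2$-connected CW complex of dimension at most five, and let $p\ge7$. A class in $H^4(X,\ZZ/p)$ is small if and only if it lifts to $H^4(X,\ZZ/p^2)$.
\end{cor}

\begin{proof}
The integral Bockstein of a small class is small, so it is divisible by $p$ by Corollary~\ref{small}(b). Hence the class lifts. Conversely, $X_p$ is the $5$-skeleton of a model of $K(\ZZ/p^2,4)$. A class which lifts is therefore pulled back from $X_p$, and Proposition~\ref{sharp}(b) applies.
\end{proof}

\begin{rmk}
The analogue of Theorem~\ref{main} for classes in $H^2(G,\ZZ)$ is false, by Serre's theorem. Our argument breaks down there because $K(\ZZ,1)$ is not $KU/p$-acyclic. For classes in $H^{2n}(G,\ZZ)$ with $n\geq3$, the proof of Proposition~\ref{lift} goes through, but that of Lemma~\ref{zeta} does not, since $BU\langle2n+2\rangle$ has torsion in its homology. We do not know whether the theorem has an analogue in those degrees.
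\end{rmk}

\subsection{Proof of the main theorem}\label{sec:4.3}

Fix a prime $p$. Let $\tau:k_4(G)\to H_4(G,\FF_p)$ be induced by the truncation $k\to H\FF_p$. The proof rests on two lemmas.

\begin{lem}\label{thom}
Suppose that $\bar y\in H^4(G,\FF_p)$ vanishes on the image of $\tau$. If $p$ is odd, then $\bar y=0$. If $p=2$, then $\bar y=a^4$ for some $a\in H^1(G,\FF_2)$.
\end{lem}

\begin{proof}
The map $\tau$ is the edge map of the Atiyah-Hirzebruch spectral sequence $H_*(G,\FF_p[v])\Rightarrow k_*(G)$. The only possible differential leaving $H_4(G,\FF_p)$ is
\[ d^3:H_4(G,\FF_p)\to H_1(G,\FF_p)\,v, \]
so the image of $\tau$ is $\ker d^3$. This differential is dual to a stable cohomology operation $\theta$ of degree three. Hence $\bar y=\theta(a)$ for some $a\in H^1(G,\FF_p)$. If $p$ is odd, the Steenrod algebra is zero in degree three. If $p=2$, the universal example $K(\ZZ/2,1)$ shows that $\theta(a)$ is $0$ or $a^4$.
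\end{proof}

\begin{lem}\label{key}
Let $G$ be a connected $H$-space, and let $y\in H^4(G,\ZZ)$ be primitive and compressible. Then the reduction of $y$ modulo $p$ vanishes on the image of $\tau$.
\end{lem}

\begin{proof}
Suppose not, and take $G$ to be a CW complex. Then there are a finite subcomplex $A\subset G$ of dimension at most four and a class $t\in k_4(A)$ such that $y$ takes the value $1$ on $\tau(t)$. Since $S^4$ is the $4$-skeleton of a model of $K(\ZZ,4)$, the class $y|_A$ is the pullback of the orientation class under a map $g:A\to S^4$. The group $k_4(S^4)$ has basis $[S^4]$, $v^2[\mathrm{pt}]$, so
\[ g_*t=[S^4]+\lambda v^2[\mathrm{pt}] \]
for some $\lambda\in\FF_p$. Subtracting $\lambda v^2[\mathrm{pt}]$ from $t$, we may assume that $g_*t=[S^4]$. Hence, for every $m\geq1$,
\begin{equation}\label{push}
(g^{\times m})_*(t^{\times m})=[T_m].
\end{equation}

By assumption, $y$ is pulled back from a CW complex of some finite dimension $D$. Let $\mu_m:A^m\to G$ be the iterated product, for any bracketing. Since $y$ is primitive,
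\[ \mu_m^*y=\sum_{l=1}^m\mathrm{pr}_l^*(y|_A), \]
and this is the class of the composite
\[ A^m\xrightarrow{g^{\times m}}T_m\xrightarrow{\sigma_m}P\xrightarrow{\iota}B. \]
So this composite factors up to homotopy through a complex of dimension $D$, \emph{whatever the value of $m$}.

Let $N$ be the integer attached to $D$ by Proposition~\ref{lift}. Applying that proposition to $\sigma_m\circ g^{\times m}$ and using \eqref{push}, we find that
\[ v^N\sigma_{m*}[T_m]\in i_*\big(k_*(Z)\big)\qquad\text{for every }m\ge1. \]
For $m=1+p+\dots+p^N$, this contradicts Proposition~\ref{nolift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{key}, for every prime $p$ the reduction of $y$ satisfies the hypothesis of Lemma~\ref{thom}. It is therefore zero when $p$ is odd, which means that $y$ is divisible by $p$, and it is a fourth power when $p=2$.
\end{proof}

\end{document}
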